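# Separation cutoff for birth and death chains from one convolution identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Saloff-Coste proved that birth and death chains started at an endpoint have a separation cutoff if and only if the product of spectral gap and mixing time diverges. The known proofs first solve the chain, showing that separation is the tail of a sum of independent exponential variables. We give a short, self-contained proof that omits this step. Since a path between the endpoints visits every state, the rate of decrease $f$ of separation satisfies $tf(t)=(k*f)(t)$, where $k(t)=\operatorname{tr}e^{tQ}-1$. Both directions of the theorem follow by integrating this identity. We also show that one clause of the original statement needs a restriction on its parameter, and we prove that clause in the optimal range.

## 1. The theorem

Let $Q$ generate an irreducible continuous-time birth and death chain on $\{0,\dots,m\}$, with $m\ge1$. Write $\nu$ for its stationary law and $p_{xy}(t)=e^{tQ}(x,y)$. The chain is reversible, so $-Q$ has real eigenvalues $0<\theta_1\le\dots\le\theta_m$ besides the simple eigenvalue $0$. Put
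$$
\lambda=\theta_1,\qquad \mu=\sum_{i=1}^m\theta_i^{-1},\qquad \sigma^2=\sum_{i=1}^m\theta_i^{-2},\qquad N=\lambda\mu\ge1 .
$$
The separation of the chain started at $0$ and its mixing time are
$$
s(t)=\max_x\Big(1-\frac{p_{0x}(t)}{\nu(x)}\Big),\qquad \tau(\varepsilon)=\inf\{t\ge0:s(t)\le\varepsilon\}.
$$
We set $s(t)=1$ for $t<0$.

For a sequence of chains, all these quantities carry an index $n$. The sequence has a *cutoff at times* $u_n>0$ if $s_n((1-c)u_n)\to1$ and $s_n((1+c)u_n)\to0$ for every $c\in(0,1)$. It has a *precutoff* if $s_n(au_n)\to1$ and $s_n(bu_n)\to0$ for some $u_n>0$ and some constants $0<a<b$.

**Theorem 1** (Diaconis and Saloff-Coste).

**(a)** *For every chain and every $c>0$,*
$$
s((1+c)\mu)\le\frac1{1+c^2N},\qquad s((1-c)\mu)\ge1-\frac1{1+c^2N}.
$$

**(b)** *For any sequence of chains and any fixed $\varepsilon\in(0,1)$, the following are equivalent:*

1. $N_n\to\infty$;
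2. *there is a cutoff at times $\mu_n$;*
3. *there is a cutoff;*
4. *there is a precutoff;*
5. $\lambda_n\tau_n(\varepsilon)\to\infty$.

**(c)** *If $L=\liminf N_n<\infty$, then*
$$
\limsup_n s_n((1+c)\mu_n)>0\quad\text{for all }c>0,
$$
$$
\liminf_n s_n((1-c)\mu_n)<1\quad\text{for all }0<c<1/L .
$$

This comprises Theorems 1.1 and 5.1 of [DS], where $\mu_n$ is called $t_n$, and the remark on precutoff that follows Theorem 5.1. There is one difference. In [DS, Theorem 1.1(2)] the last inequality is asserted for all $c\in(0,1)$. That assertion is false, and Section 4 shows that the range $c<1/L$ is optimal. The discrete-time version, [DS, Theorem 5.2], is proved in Section 5.

## 2. Previous proofs, and what is new

All the proofs I know rest on the exact law
$$
s(t)=\mathbb P(S_1+\dots+S_m>t),\qquad S_i\sim\operatorname{Exp}(\theta_i)\text{ independent}. \tag{E}
$$
Establishing (E) is the main work, and it has been done in three ways.

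* **Duality.** The original proof [DS] uses the strong stationary dual of Diaconis and Fill [DF, Fi92]. It applies to that dual chain the passage-time theorem of Karlin–McGregor and Keilson [KM, Ke].
* **Explicit spectral expansion.** Following Brown and Shao [BS], one determines every coefficient of $s$ as a combination of the functions $e^{-\theta_it}$. A Laplace transform and an interpolation identity then identify the result with (E). See Chen and Saloff-Coste [CS, Theorem 3.15] for the expansion, and Fulman [Fu, Propositions 2.3 and 2.4] for both steps in discrete time. The Laplace transform can also be obtained from Cramer's rule for the tridiagonal resolvent.
* **Intertwining.** Fill [Fi09, Theorem 1.4] uses spectral polynomials and the Cayley–Hamilton theorem to intertwine the chain with a pure birth chain whose rates are the $\theta_i$.

The last two are the simplest published routes I know. The total variation analogue of Ding, Lubetzky and Peres [DLP] also relies on the passage-time theorem.

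**What is new.** The proof below neither uses nor establishes (E), and it needs no spectral formula for $s$. That whole stage is replaced by Lemma 3, which consists of one first-passage decomposition and a sum over states. There is no dual chain, intertwining, determinant, interpolation or transform inversion, and no use of eigenfunctions or of the simplicity of the spectrum. Eigenvalues enter only through
$$\operatorname{tr}e^{tQ}=1+\sum_i e^{-\theta_it}.$$
The same lemma gives both sufficiency and necessity. Its proof also works in discrete time, where negative eigenvalues need no separate treatment. The optimal range in (c) appears to be new as well.

**What is borrowed.** Lemma 2 is standard [DF, Fi09, DLP], and we include its proof. The passage from two moments to part (a) is that of [DS]. Equations of the form $tf=k*f$ are the classical description of infinitely divisible densities on the half-line [SvH], and Kent [Kt] related the infinite divisibility of diffusion hitting times to the spectrum. In particular, Lemma 3 could be deduced from (E). The point here is that it has an immediate direct proof and is all that the theorem requires.

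## 3. Proof of Theorem 1

Let $F=1-s$.

**Lemma 2.** *For $t\ge0$ we have $F(t)=p_{m0}(t)/\nu(0)$. Moreover, $F$ is the distribution function of a positive random variable $T$ with density $f=F'$.*

*Proof.* By reversibility, $F(t)=\min_x p_{x0}(t)/\nu(0)$. This is nondecreasing in $t$, because $p_{x0}(t+u)$ is an average of the numbers $p_{y0}(t)$.

Run copies of the chain from $x$ and from $m$, independently until they meet and together afterwards. They cannot cross without meeting, so whenever the upper copy is at $0$, so is the lower one. Hence the minimum is attained at $x=m$. In particular, $F$ is smooth on $[0,\infty)$, with $F(0)=0$ and $F(\infty)=1$. ∎

Let $*$ denote convolution on $[0,\infty)$, and put
$$
k(t)=\sum_x p_{xx}(t)-1=\sum_{i=1}^m e^{-\theta_it}.
$$

**Lemma 3.** *For all $t>0$,*
$$
t f(t)=(k*f)(t). \tag{1}
$$

*Proof.* Let $H_x$ be the law of the hitting time of $x$ from $m$, with $H_m=\delta_0$. A path from $m$ to $0$ must visit $x$. The strong Markov property therefore gives $p_{mx}=H_x*p_{xx}$ and $p_{m0}=H_x*p_{x0}$. Consequently
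$$
p_{mx}*p_{x0}=p_{xx}*p_{m0}. \tag{2}
$$
Sum over $x$. By Chapman–Kolmogorov, the left side becomes
$$\int_0^t\sum_x p_{mx}(u)\,p_{x0}(t-u)\,du=t\,p_{m0}(t).$$
The right side becomes $((1+k)*p_{m0})(t)$. Dividing by $\nu(0)$,
$$
tF(t)=\int_0^tF(u)\,du+\int_0^tk(u)F(t-u)\,du .
$$
Differentiate, using $F(0)=0$. ∎

Multiplying (1) by a function $g\ge0$ and integrating, we get by Tonelli's theorem
$$
\mathbb E[Tg(T)]=\int_0^\infty k(u)\,\mathbb E[g(T+u)]\,du. \tag{3}
$$

### Proof of (a)

Take $g=1$ and then $g(t)=t$ in (3):
$$
\mathbb ET=\int_0^\infty k(u)\,du=\mu,\qquad \mathbb ET^2=\int_0^\infty(\mu+u)\,k(u)\,du=\mu^2+\sigma^2 .
$$
Since $s(t)=\mathbb P(T>t)$, the one-sided Chebyshev inequality gives, for $a>0$,
$$
s(\mu+a\sigma)\le\frac1{1+a^2},\qquad s(\mu-a\sigma)\ge1-\frac1{1+a^2}. \tag{4}
$$
Now $\sigma^2\le\mu/\lambda=\mu^2/N$. Taking $a=c\mu/\sigma\ge c\sqrt N$ proves (a). Note that (4) also gives the cutoff window $\sigma_n$ of [DS]. ∎

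### Proof of (b)

Let $t>0$ and $u\in[t,2t]$. Since $k\ge e^{-2\lambda t}$ on $[0,2t]$, identity (1) gives
$$2tf(u)\ge uf(u)\ge e^{-2\lambda t}F(t).$$
Integrating over $u\in[t,2t]$ yields $2s(t)\ge e^{-2\lambda t}(1-s(t))$. Hence
$$
s(t)\ge\tfrac13e^{-2\lambda t}. \tag{5}
$$

Part (a) gives 1 ⇒ 2, and 2 ⇒ 3 ⇒ 4 is trivial.

Assume 4. Since $s_n(bu_n)\to0$, (5) forces $\lambda_nu_n\to\infty$. Since $s_n(au_n)\to1$, we have $\tau_n(\varepsilon)\ge au_n$ for large $n$. This proves 4 ⇒ 5.

Finally, Markov's inequality gives $\tau(\varepsilon)\le\mu/\varepsilon$, so 5 ⇒ 1. ∎

### Proof of (c)

Pass to a subsequence along which $N_n\to L$. By (5), $s((1+c)\mu)\ge\frac13e^{-2(1+c)N}$, which proves the first claim.

For the second, suppose $cN<1$. Put $v=(1-c)\mu$ and define $\alpha>0$ by $2/\alpha=1/\lambda-c\mu$. Taking $g(t)=e^{-\alpha t}$ in (3) gives
$$
\frac{\mathbb E[Te^{-\alpha T}]}{\mathbb E[e^{-\alpha T}]}=\sum_{i=1}^m\frac1{\theta_i+\alpha}. \tag{6}
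$$
The first term of the sum is at most $1/\alpha$, and the others total at most $\mu-1/\lambda$. So the sum is at most $v-1/\alpha$. Using Jensen's inequality in the last step,
$$
\mu F(v)\ge\mathbb E\big[(v-T)e^{-\alpha T}\big]\ge\alpha^{-1}\,\mathbb E[e^{-\alpha T}]\ge\alpha^{-1}e^{-\alpha\mu}.
$$
Thus
$$
s((1-c)\mu)\le1-\frac{e^{-A}}{A},\qquad A=\alpha\mu=\frac{2N}{1-cN}.
$$
If $c<1/L$, then $A_n\to 2L/(1-cL)<\infty$ along the subsequence, and the second claim follows. ∎

This completes the proof of Theorem 1.

## 4. The range in (c) is optimal

Although we did not need (E), it is a corollary of Lemma 3. Identity (6) holds for every $\alpha>0$, and its left side is $-\frac{d}{d\alpha}\log\mathbb E[e^{-\alpha T}]$. Integrating gives
$$\mathbb E[e^{-\alpha T}]=\prod_i\frac{\theta_i}{\theta_i+\alpha},$$
which is (E). We use it only for the following example.

**Proposition 4.** *For every $L>1$ there are chains on $\{0,\dots,n\}$ such that $N_n\to L$ and $s_n((1-c)\mu_n)\to1$ for every $c\ge1/L$.*

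*Proof.* For $n\ge2$, take birth rate $1$ at state $0$ and birth rate $(n-1)/(L-1)$ at states $1,\dots,n-1$. Let all death rates equal $\eta>0$. As $\eta\to0$ with $n$ fixed, $Q$ tends to a triangular matrix, so the nonzero eigenvalues of $-Q$ tend to the birth rates. We may therefore choose $\eta=\eta_n$ so small that
$$
\lambda_n\to1,\qquad\sum_{i\ge2}\theta_{n,i}^{-1}\to L-1,\qquad\sum_{i\ge2}\theta_{n,i}^{-2}\to0 .
$$
Then $\mu_n\to L$ and $N_n\to L$. By (E) and Chebyshev's inequality, $T_n$ converges in law to $L-1+S$, where $S\sim\operatorname{Exp}(1)$. The limit law is continuous, so
$$
s_n((1-c)\mu_n)\to\mathbb P(S>1-cL).
$$
This equals $1$ when $c\ge1/L$. ∎

Multiplying $Q_n$ by a positive constant changes neither $N_n$ nor $s_n((1-c)\mu_n)$. The example can thus be put in the normalization $Q_n=K_n-I$ of [DS], with $K_n$ stochastic. For instance, $L=2$ and $c=1/2$ contradict the last inequality of [DS, Theorem 1.1(2)] as printed. The cutoff criterion itself is unaffected.

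## 5. Discrete time

Let $K$ be an irreducible birth and death kernel on $\{0,\dots,m\}$. Write $b_x=K(x,x+1)$ and $d_x=K(x,x-1)$, with $d_0=b_m=0$. As in [DS], assume that $K$ is *monotone*, meaning that $b_x+d_{x+1}\le1$ for $0\le x<m$.

Define $\theta_i,\lambda,\mu,\sigma,N$ from $Q=K-I$. Let $\bar s(t)$ be the separation after $\lfloor t\rfloor$ steps from $0$, and let $\bar\tau(\varepsilon)$ be the corresponding mixing time.

**Theorem 5.** *The bounds of Theorem 1(a) hold for $\bar s$. A sequence of monotone chains has a cutoff at some times $u_n\to\infty$ if and only if $N_n\to\infty$, and one may then take $u_n=\mu_n$. For fixed $\varepsilon\in(0,1)$, this is also equivalent to $\lambda_n\bar\tau_n(\varepsilon)\to\infty$.*

The usual discrete-time requirement $u_n\to\infty$ is automatic when $m_n\to\infty$, since $\bar s(j)=1$ for $j<m$. It cannot be dropped in general. The two-state kernel with all entries $1/2$ has $N=1$ and a trivial cutoff at time $1$.

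*Proof.* For a function $h$, put $\Delta_x=h(x)-h(x+1)$, with $\Delta_{-1}=\Delta_m=0$. Then
$$
Kh(x)-Kh(x+1)=d_x\Delta_{x-1}+(1-b_x-d_{x+1})\Delta_x+b_{x+1}\Delta_{x+1}.
$$
So $K$ preserves nonincreasing functions, and $K^j(x,0)$ is smallest at $x=m$. Also $K(0,0)\ge d_1>0$, so $K$ is aperiodic and $|1-\theta_i|<1$ for all $i$. As in Lemma 2,
$$F_j:=1-\bar s(j)=K^j(m,0)/\nu(0)$$
is the distribution function of an integer-valued random variable $\bar T$.

Put $f_j=\mathbb P(\bar T=j)$ and $k_j=\operatorname{tr}K^j-1=\sum_i(1-\theta_i)^j$. Identity (2) holds for convolution on $\{0,1,\dots\}$, with the same proof. Summing it over $x$ gives
$$(j+1)F_j=\sum_{l\le j}F_l+(k*F)_j.$$
Taking differences in $j$, we obtain $jf_j=(k*f)_j$.

Both $k$ and $f$ decay geometrically, so we may sum this identity against $1$ and against $j$. This gives
$$
\mathbb E\bar T=\sum_jk_j=\mu,\qquad\operatorname{Var}\bar T=\sum_jjk_j=\sigma^2-\mu\le\mu^2/N .
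$$
The one-sided Chebyshev inequality now yields the bounds of Theorem 1(a).

If $N_n\to\infty$, these bounds give a cutoff at $\mu_n\ge N_n/2\to\infty$, and hence also $\lambda_n\bar\tau_n(\varepsilon)\to\infty$. Conversely, $\lambda_n\bar\tau_n(\varepsilon)\to\infty$ implies $N_n\to\infty$, because $\bar\tau(\varepsilon)\le\mu/\varepsilon$ by Markov's inequality.

Finally, suppose there is a cutoff at times $u_n\to\infty$. Let $Y_t$ be Poisson with mean $t$. Since $p_{m0}(t)=\mathbb E[K^{Y_t}(m,0)]$, we have $s(t)=\mathbb E[\bar s(Y_t)]$. As $Y_t/t\to1$ in probability and $\bar s$ is nonincreasing, the continuous-time chains also have a cutoff at $u_n$. Theorem 1(b) then gives $N_n\to\infty$. ∎

## References

These are cited for credit and comparison. No proof above depends on them.

[BS] M. Brown and Y.-S. Shao, Identifying coefficients in the spectral representation for first passage time distributions, *Probab. Engrg. Inform. Sci.* 1 (1987).

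[CS] G.-Y. Chen and L. Saloff-Coste, Spectral computations for birth and death chains, *Stochastic Process. Appl.* 124 (2014). arXiv:1305.0353.

[DF] P. Diaconis and J. A. Fill, Strong stationary times via a new form of duality, *Ann. Probab.* 18 (1990).

[DLP] J. Ding, E. Lubetzky and Y. Peres, Total variation cutoff in birth-and-death chains, *Probab. Theory Related Fields* 146 (2010). arXiv:0801.2625.

[DS] P. Diaconis and L. Saloff-Coste, Separation cut-offs for birth and death chains, *Ann. Appl. Probab.* 16 (2006), 2098–2122. arXiv:math/0702411.

[Fi92] J. A. Fill, Strong stationary duality for continuous-time Markov chains. Part I: Theory, *J. Theoret. Probab.* 5 (1992).

[Fi09] J. A. Fill, On hitting times and fastest strong stationary times for skip-free and more general chains, *J. Theoret. Probab.* 22 (2009). arXiv:0708.4258.

[Fu] J. Fulman, Commutation relations and Markov chains, *Probab. Theory Related Fields* 144 (2009). arXiv:0712.1375.

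[KM] S. Karlin and J. McGregor, Coincidence properties of birth and death processes, *Pacific J. Math.* 9 (1959).

[Ke] J. Keilson, *Markov Chain Models: Rarity and Exponentiality*, Springer, 1979.

[Kt] J. T. Kent, The spectral decomposition of a diffusion hitting time, *Ann. Probab.* 10 (1982), 207–219.

[SvH] F. W. Steutel and K. van Harn, *Infinite Divisibility of Probability Distributions on the Real Line*, Marcel Dekker, 2004.
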